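\documentclass[11pt, twoside]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dz}{\mathrm{d}z}
\newcommand{\dw}{\mathrm{d}w}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nhalf}{\frac{N}{2}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tw}{\mathtt{w}}
\newcommand{\K}{\mathbb{K}_N}
\newcommand{\ind}{\mathbb{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A Short Derivation of the Kernel of the Split Two-Periodic Aztec Diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The split two-periodic Aztec diamond carries one two-periodic weighting on its left half and another on its right half. Shea (2025) expressed its correlation kernel as a double contour integral, using a Wiener-Hopf factorization for a deformed model with infinitely many paths. We give a short proof of this formula that stays on the finite graph and quotes only Kasteleyn's theorem. A row of the kernel is the unique polynomial solution of a recursion from column to column, and we write the solution down with the help of one rank one projection. That it is polynomial follows from a count of simple poles. The same argument allows the two-periodic parameter to change from each column to the next.
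\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Aztec Diamond and Its Correlation Kernels}
A \textit{dimer covering} of a graph is a perfect matching. Given positive edge weights, the \textit{dimer model} picks a covering with probability proportional to the product of the weights of its edges. On a planar bipartite graph the model is determinantal \cite{Kas61,Ken97}, so its local statistics are known once a \textit{correlation kernel} is known.

For the \textit{Aztec diamond} \cite{EKLP92} with two-periodic weights, the inverse Kasteleyn matrix was found by Chhita and Young \cite{CY14} and brought to double integral form by Chhita and Johansson \cite{CJ16}. Duits and Kuijlaars \cite{DK21} obtained a formula in terms of $2\times2$ transfer matrices by solving a Riemann-Hilbert problem, and Berggren and Duits \cite{BD19} derived it again from a Wiener-Hopf factorization. The second method has since been applied to more general periodic weights \cite{Ber21,BB23} and linked to domino shuffling \cite{CD23} and to matrix valued orthogonal polynomials \cite{KP24}. Beyond the periodic setting, Boutillier and de Tili\`ere \cite{BdT24} inverted the Kasteleyn matrix for Fock's weights in terms of theta functions; see \cite{BBG26,Tau26} for recent geometric approaches to such formulas.

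Shea \cite{She25} introduced the \textit{split two-periodic Aztec diamond}, in which two different two-periodic weightings meet along a vertical \textit{interface} through the center. The main theorem of that paper is an explicit correlation kernel, obtained by extending the method of \cite{BD19}. The sequel \cite{She26} extends the same method to an interface off the center.

The purpose of this paper is to prove the main theorem of \cite{She25} by elementary means. We state it in Section \ref{section:results}, where we also compare the two proofs. Section \ref{section:derivation} deduces it from an intermediate formula, which is proved in Section \ref{section:recursion}. Section \ref{section:other} records what the intermediate formula gives for other weightings. We do not revisit the asymptotic analysis that \cite{She25} builds on the kernel.

\subsection{The Weighted Graph} \label{section:model}
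The Aztec diamond of size $n=2N$ has black and white vertices
\begin{align*}
    \tb(t,u) &= \big(2t,\ 2(u+n)+1\big), && 0\le t\le n,\quad -n\le u\le -1,\\
    \tw(t,u) &= \big(2t-1,\ 2(u+n)+2\big), && 1\le t\le n,\quad -n-1\le u\le -1.
\end{align*}
We call $t$ the \textit{column} and $u$ the \textit{height}. Two vertices are adjacent if they differ by $(\pm1,\pm1)$. Fix positive numbers $\eps_1,\dots,\eps_n$, and put $a_t(u)=\eps_t^{2}$ for even $u$ and $a_t(u)=\eps_t^{-2}$ for odd $u$. For $1\le t\le n$ and $-n\le u\le-1$, the edges and their weights are
\begin{equation} \label{eq:edges}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
    \text{edge} & \tb(t-1,u)\,\tw(t,u) & \tb(t-1,u)\,\tw(t,u-1) & \tb(t,u)\,\tw(t,u-1) & \tb(t,u)\,\tw(t,u)\\ \hline
    \text{weight} & 1 & a_t(u) & a_t(u) & 1
\end{array}
\end{equation}
The four types are the four directions in which an edge can leave a black vertex. The first two point to the right. The split two-periodic model with parameters $0<\alpha,\beta\le 1$ is the case where $N$ is even and
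\begin{equation} \label{eq:split}
    \eps_t=\begin{cases}
    \alpha & \text{if $t$ is odd and } t<N,\\
    \beta & \text{if $t$ is odd and } t>N,\\
    1 & \text{if $t$ is even.}
    \end{cases}
\end{equation}

\subsection{The Paths and Their Point Process} \label{section:paths}
The kernel in \cite{She25} is written for an equivalent model of non-intersecting paths \cite{Joh05,BD19}. Its graph has vertices $(x,u)$ with $0\le x\le 2n$ and $-n-1\le u\le-1$. There are horizontal steps $(x,u)\to(x+1,u)$ of weight $1$. For $1\le t\le n$ and $-n\le u\le -1$ there are also diagonal steps $(2t-2,u)\to(2t-1,u-1)$ and vertical steps $(2t,u)\to(2t,u-1)$, both of weight $a_t(u)$. A configuration consists of $n$ vertex-disjoint paths from $\{(0,u):-n\le u\le-1\}$ to $\{(2t,-n-1):1\le t\le n\}$, and its probability is proportional to its weight. There is a \textit{point} at $(x,u)$ if a path steps from this vertex to the line $x+1$.

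We recall the equivalence. Regard $\tw(t,u)$ as the entrance and $\tb(t,u)$ as the exit of the vertex $(2t,u)$, so that starting vertices have only an exit and final vertices only an entrance. Record a passage from $(2t-2,u)$ to $(2t,v)$ through $(2t-1,v)$ by the dimer $\tb(t-1,u)\tw(t,v)$. Record a vertical step from $(2t,u)$ by $\tb(t,u)\tw(t,u-1)$, and an unvisited vertex $(2t,u)$, $t\ge1$, by $\tb(t,u)\tw(t,u)$. Each entrance and each exit is then used once. Conversely, the steps read off from a covering join up into disjoint paths, because there are no directed cycles. This bijection preserves weights, and
\begin{equation} \label{eq:points}
    \text{there is a point at }(2t,u)\iff \tb(t,u)\text{ is matched to its right.}
\end{equation}
A matrix $\K$ is a correlation kernel if, for distinct vertices $(x_1,u_1),\dots,(x_k,u_k)$ in its domain,
\[
    \mathbb{P}\big(\text{points at }(x_1,u_1),\dots,(x_k,u_k)\big)=\det\big(\K(x_p,u_p;x_q,u_q)\big)_{p,q=1}^k .
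\]

\section{Summary of Results} \label{section:results}

\subsection{The Kernel as a Contour Integral}
We begin with the transfer matrices
\begin{equation} \label{eq:A}
    S(z;\eps)=\begin{pmatrix}0&\eps^2z^{-1}\\ \eps^{-2}&0\end{pmatrix},\qquad
    A(z;\eps)=(I+S)(I-S)^{-1}=\frac{1}{z-1}\begin{pmatrix}z+1&2\eps^2\\ 2\eps^{-2}z&z+1\end{pmatrix},
\end{equation}
and $\Phi_\eps(z)=A(z;\eps)A(z;1)$. Since $S^2=z^{-1}I$, we have $A=(I+S)^2/(1-z^{-1})$, so $\Phi_\eps$ is the matrix of the same name in \cite{She25}. Note that $\det A=1$. Multiplying out gives
\[
    \Phi_\eps(z)=\frac{\big((z+1)^2+2z(\eps^2+\eps^{-2})\big)I+2(1+\eps^{-2})J_\eps(z)}{(z-1)^2},\qquad
    J_\eps(z)=\begin{pmatrix}(\eps^2-1)z&\eps^2(z+1)\\ z(z+1)&(1-\eps^2)z\end{pmatrix}.
\]
Here $J_\eps^2=s_\eps^2I$, where $s_\eps(z)=\sqrt{z(z+\eps^2)(1+\eps^2z)}$. We take all square roots to be analytic in $\Omega=\mathbb{C}\setminus(-\infty,0]$ and positive for $z>0$. The eigenvalues of $\Phi_\eps$ and the corresponding eigenprojections are therefore
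\begin{equation} \label{eq:rF}
    r_{\eps,k}(z)=\frac{(z+1)^2+2z(\eps^2+\eps^{-2})\pm2(1+\eps^{-2})s_\eps(z)}{(z-1)^2},\qquad
    F_{\eps,k}(z)=\frac12\left(I\pm\frac{J_\eps(z)}{s_\eps(z)}\right),
\end{equation}
with the upper sign for $k=1$ and the lower sign for $k=2$. Finally, let
\begin{equation} \label{eq:g}
    g_{\alpha,\beta}(z)=\frac{\tr\big(J_\alpha(z) J_\beta(z)\big)}{4s_\alpha(z) s_\beta(z)}
    =\frac{2z(1+\alpha^2\beta^2)+(\alpha^2+\beta^2)(z^2+1)}{4\sqrt{(z+\alpha^2)(1+\alpha^2z)(z+\beta^2)(1+\beta^2z)}}.
\end{equation}
Throughout, $\gamma_1$ is a simple closed curve in $\Omega$ around $1$, and $\gamma_{0,1}$ is a simple closed curve around $0$ and $\gamma_1$. Both are oriented counterclockwise. In the $2\times 2$ blocks below, $j$ labels the row and $i$ the column.

\begin{theorem}[{\cite[Theorem 2.1]{She25}}] \label{theorem:kernel}
Let $0\le m,m'\le N$ and $-N\le\xi,\xi'\le-1$. Put $\eps=\alpha$ if $m\le N/2$ and $\eps=\beta$ otherwise, and define $\eps'$ from $m'$ in the same way. A correlation kernel of the split two-periodic Aztec diamond of size $2N$ is
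\begin{multline} \label{eq:kernel}
    \Big[\K(4m',2\xi'+j;4m,2\xi+i)\Big]_{i,j=0}^1=-\frac{\ind_{m>m'}}{2\pi\im}\oint_{\gamma_{0,1}}\frac{\dz}{z}\,z^{\xi'-\xi}\,\Phi_{\eps'}(z)^{\nhalf-m'}\Phi_\eps(z)^{m-\nhalf}\\
    +\frac{1}{(2\pi\im)^2}\oint_{\gamma_1}\dw\oint_{\gamma_{0,1}}\frac{\dz}{z(z-w)}\,\frac{w^{\xi'+N}(z-1)^N}{z^{\xi+N}(w-1)^N}\,H_{m'}(w)\,\Phi_\eps(z)^{m-\nhalf},
\end{multline}
where
\begin{align}
    H_{m'}&=r_{\alpha,1}^{\nhalf-m'}F_{\alpha,1}+r_{\alpha,2}^{\nhalf-m'}\,\frac{2F_{\alpha,2}F_{\beta,1}F_{\alpha,1}}{1+2g_{\alpha,\beta}} &&\text{if } m'\le N/2, \label{eq:Hleft}\\
    H_{m'}&=r_{\beta,1}^{\nhalf-m'}F_{\beta,1}+r_{\beta,1}^{\nhalf-m'}\,\frac{2F_{\beta,1}F_{\alpha,1}F_{\beta,2}}{1+2g_{\alpha,\beta}} &&\text{if } m'>N/2. \label{eq:Hright}
\end{align}
\end{theorem}

The two terms of $H_{m'}$ give the two double integrals displayed in \cite{She25}.

\begin{remark} \label{rmk:conventions}
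Three conventions need a comment.
\begin{enumerate}
    \item The evenness of $N$ is implicit in \cite{She25}, where $N/2$ counts the periods on each side of the interface. Odd $N$ is covered by Corollary \ref{cor:general}.
    \item As in \cite{She25}, $F_{\eps,k}$ is defined as the eigenprojection for $r_{\eps,k}$. The matrix entries printed there agree with \eqref{eq:rF} if the square root in those entries is taken to be negative for $z>0$.
    \item The wording of \cite[Section 1.3]{She25} puts a point at the first vertex of a path on a vertical line. The transfer matrices used there, and hence the kernel, describe the last vertex, which is our convention. The two are not interchangeable: at heights $u\ge-n$, the line $x=2t$ always has $n-t$ last vertices, but for $t\geq 1$ it can have $n-t+1$ first vertices.
\end{enumerate}
\end{remark}

\subsection{Comparison to Earlier Derivations}
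The proof in \cite{She25} embeds the diamond in a system with infinitely many paths and deforms the weights so that \cite[Theorem 3.1]{BD19} applies. It then inserts a Wiener-Hopf factorization and removes the deformation. The resulting integrand involves the eigen-decomposition of $\Phi_\alpha^{N/2}\Phi_\beta^{N/2}$, which is eliminated through a double series for one eigenvalue and an examination of the residues term by term.

None of these steps occurs here. We check a formula against the linear equations that define the kernel. This general strategy was used for the Aztec diamond by Chhita, Johansson and Young \cite{CJY15}; see also \cite[Section 2.4]{BB23}. What makes the check short is to treat a whole column at once. The equations then hold by inspection, and all boundary conditions become the single statement that a certain rational function is a polynomial.

The transfer matrices, and the use of their eigenprojections to cancel poles at $z=1$, come from \cite{DK21,BD19}. The matrix $P$ of Section \ref{section:projection} already appears in the formula of \cite{She25} for $m'>N/2$. Our use of it, with $P$ before the source term and $P-I$ after it, is modeled on the Green's function of an exponential dichotomy \cite{Cop78}. The order of vanishing at $z=1$ takes the place of exponential decay.

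\section{Derivation of the Kernel Formula} \label{section:derivation}

\subsection{A Kernel for General Column Weights}
In this subsection $N\ge1$ and $\eps_1,\dots,\eps_n>0$ are arbitrary. Write $S_t=S(z;\eps_t)$ and $A_t=A(z;\eps_t)$. From \eqref{eq:A} and $\det A_t=1$ we see that
\begin{equation} \label{eq:poles}
    A_t\text{ and }A_t^{-1}\text{ are rational, are bounded at }\infty,\text{ and have one pole, a simple one at }z=1.
\end{equation}
Define $U_0,\dots,U_n$ by
\[
    U_N=I,\qquad U_t=U_{t-1}A_t\quad(1\le t\le n).
\]
Thus $U_t$ is the transfer matrix from the middle column to column $t$. It is a product of $|t-N|\le N$ of the matrices in \eqref{eq:poles}.

\begin{lemma} \label{lemma:intermediate}
Let $P$ be a $2\times2$ matrix function that is analytic on and inside $\gamma_1$, except possibly for a pole at $1$. Suppose that, as $z\to1$,
\begin{equation} \label{eq:hyp}
    U_n^{-1}PU_0=O\big((z-1)^n\big)\qquad\text{and}\qquad U_0^{-1}(I-P)U_n=O\big((z-1)^n\big).
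\end{equation}
Then a correlation kernel is given, for $0\le t,t'\le n$ and $-N\le\xi,\xi'\le-1$, by
\begin{multline} \label{eq:intermediate}
    \Big[\K(2t',2\xi'+j;2t,2\xi+i)\Big]_{i,j=0}^1=-\frac{\ind_{t>t'}}{2\pi\im}\oint_{\gamma_{0,1}}\frac{\dz}{z}\,z^{\xi'-\xi}\,U_{t'}(z)^{-1}U_t(z)\\
    +\frac{1}{(2\pi\im)^2}\oint_{\gamma_1}\dw\oint_{\gamma_{0,1}}\frac{\dz}{z(z-w)}\,\frac{w^{\xi'+N}(z-1)^N}{z^{\xi+N}(w-1)^N}\,U_{t'}(w)^{-1}P(w)U_t(z).
\end{multline}
\end{lemma}

We prove this lemma in Section \ref{section:recursion}. First we show how it gives the theorem.

\subsection{The Projection at the Interface} \label{section:projection}
We return to the weights \eqref{eq:split}, for which $U_{2m}=\Phi_\eps^{m-N/2}$ with $\eps$ as in Theorem \ref{theorem:kernel}. Since $J_\alpha$ and $J_\beta$ are traceless, \eqref{eq:rF} and \eqref{eq:g} give
\[
    \tau:=\tr(F_{\beta,1}F_{\alpha,1})=\tfrac12+g_{\alpha,\beta}.
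\]
This function has no zero in $\Omega$. Indeed, $g_{\alpha,\beta}=(X+Y)/(4\sqrt{XY})$ with $X=(z+\alpha^2)(1+\beta^2z)$ and $Y=(z+\beta^2)(1+\alpha^2z)$. So $\tau=0$ forces $0=X-Y=(\beta^2-\alpha^2)(z^2-1)$. Then $z=1$ or $\alpha=\beta$, and in both cases $\tau=1$.

We may therefore define, analytically in $\Omega$,
\begin{equation} \label{eq:P}
    P=\frac{F_{\beta,1}F_{\alpha,1}}{\tau},\qquad\text{and then}\qquad I-P=\frac{F_{\alpha,2}F_{\beta,2}}{\tau}.
\end{equation}
To see the second formula, recall that the adjugate of a $2\times2$ matrix $C$ is $\adj C=(\tr C)I-C$, and that $\adj$ reverses products. Hence $\adj F_{\eps,1}=F_{\eps,2}$ and $\tau(I-P)=\adj(F_{\beta,1}F_{\alpha,1})=F_{\alpha,2}F_{\beta,2}$.

\subsection{Proof of Theorem \ref{theorem:kernel}} \label{section:proof}
By \eqref{eq:rF}, $r_{\eps,1}$ has a double pole at $1$. Since $\det\Phi_\eps=1$, it follows that $r_{\eps,2}=r_{\eps,1}^{-1}$ has a double zero there. With $U_0=\Phi_\alpha^{-N/2}$ and $U_n=\Phi_\beta^{N/2}$, the formulas \eqref{eq:P} give
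\[
    U_n^{-1}PU_0=(r_{\alpha,2}\,r_{\beta,2})^{\nhalf}P,\qquad U_0^{-1}(I-P)U_n=(r_{\alpha,2}\,r_{\beta,2})^{\nhalf}(I-P).
\]
The scalar factor vanishes to order $2N=n$ at $z=1$, so \eqref{eq:hyp} holds. Lemma \ref{lemma:intermediate} with $t=2m$ and $t'=2m'$ now yields \eqref{eq:kernel} with
\[
    H_{m'}=\Phi_{\eps'}^{\nhalf-m'}P.
\]
It remains to expand this product. The second formula in \eqref{eq:P} shows that $F_{\alpha,1}P=F_{\alpha,1}$ and $PF_{\beta,1}=F_{\beta,1}$. For $m'\le N/2$ we obtain
\[
    H_{m'}=\Big(r_{\alpha,1}^{\nhalf-m'}F_{\alpha,1}+r_{\alpha,2}^{\nhalf-m'}F_{\alpha,2}\Big)P=r_{\alpha,1}^{\nhalf-m'}F_{\alpha,1}+r_{\alpha,2}^{\nhalf-m'}F_{\alpha,2}P,
\]
which is \eqref{eq:Hleft}. For $m'>N/2$ we use $\Phi_\beta P=r_{\beta,1}P$ to obtain
\[
    H_{m'}=r_{\beta,1}^{\nhalf-m'}P\,(F_{\beta,1}+F_{\beta,2})=r_{\beta,1}^{\nhalf-m'}\big(F_{\beta,1}+PF_{\beta,2}\big),
\]
which is \eqref{eq:Hright}. \qed

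\section{The General Kernel via a Column Recursion} \label{section:recursion}
In this section the numbers $\eps_t>0$ are again arbitrary. We first turn Kasteleyn's theorem into a recursion for the kernel, and then solve the recursion.

\subsection{From the Kasteleyn Matrix to a Recursion}
We quote the following result.

\begin{theorem*}[Kasteleyn \cite{Kas61}; see {\cite[Section 3]{Ken09}}]
Consider a finite $2$-connected bipartite plane graph with equally many black and white vertices, whose bounded faces are quadrilaterals. Attach signs to the positive edge weights so that each bounded face has an odd number of minus signs, and let $M$ be the resulting black-by-white adjacency matrix. Then the nonzero terms in the permutation expansion of $\det M$ are the weights of the dimer coverings, all multiplied by the same sign.
\end{theorem*}

Let $e_0=(1,0)$ and $e_1=(0,1)$. The determinantal part of the next lemma is the standard argument of \cite{Ken97}.

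\begin{lemma} \label{lemma:recursion}
There is a correlation kernel $\K$ with the following property. Fix $0\le t'\le n$, $-N\le\xi'\le-1$ and $j\in\{0,1\}$. Suppose $f_0,\dots,f_n$ are row vectors of two Laurent polynomials, involving only the powers $z^{-N},\dots,z^{-1}$, such that
\begin{equation} \label{eq:recursion}
    f_t=\big(f_{t-1}-\ind_{t=t'+1}\,z^{\xi'}e_j\big)A_t,\qquad 1\le t\le n.
\end{equation}
Then $\K(2t',2\xi'+j;2t,2\xi+i)$ is the coefficient of $z^\xi e_i$ in $f_t$.
\end{lemma}

\begin{proof}
Give a minus sign to the edges of the last type in \eqref{eq:edges}. Every bounded face has one edge of each type, so Kasteleyn's theorem applies to the resulting matrix $M$. Coverings exist (let each path run right and then down), so $M$ is invertible. Let $M^+$ be the matrix that keeps only the entries of $M$ from edges of the first two types. Define $\K=M^+M^{-1}$, identifying $\tb(t,u)$ with $(2t,u)$.

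Given a set $B$ of black vertices, form $M_B$ from $M$ by replacing the rows in $B$ with those of $M^+$. The expansion of $\det M_B$ retains exactly the coverings in which every vertex of $B$ is matched to its right. By \eqref{eq:points}, the probability of points at all of $B$ is thus $\det(M_BM^{-1})$. The matrix $M_BM^{-1}$ has the rows of $\K$ in $B$ and the rows of the identity elsewhere, so its determinant is the principal minor of $\K$ on $B$. Hence $\K$ is a correlation kernel.

Now encode each column of a function on the black or the white vertices by attaching the monomial $z^\xi e_i$ to the height $2\xi+i$. The row vectors $f$ indexed by black vertices then correspond exactly to the sequences $f_0,\dots,f_n$ with powers $z^{-N},\dots,z^{-1}$. Right multiplication by $S_t$ moves the entry at height $u$ to height $u-1$ and multiplies it by $a_t(u)$. So by \eqref{eq:edges}, the $t$-th white columns of $fM^+$ and $fM$ are
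\[
    f_{t-1}(I+S_t)\qquad\text{and}\qquad f_{t-1}(I+S_t)-f_t(I-S_t).
\]
The row of $\K$ indexed by $\tb(t',2\xi'+j)$ is the unique $f$ for which $fM$ equals the same row of $M^+$, that is,
\[
    f_{t-1}(I+S_t)-f_t(I-S_t)=\ind_{t=t'+1}\,z^{\xi'}e_j(I+S_t),\qquad 1\le t\le n.
\]
Multiplying on the right by $(I-S_t)^{-1}$ shows that this is equivalent to \eqref{eq:recursion}.
\end{proof}

\subsection{Proof of Lemma \ref{lemma:intermediate}}
Fix $t'$, $\xi'$ and $j$, and put $y(z)=z^{\xi'+N}e_jU_{t'}(z)^{-1}$. Let $h$ be the principal part at $z=1$ of the row vector $(z-1)^{-N}y(z)P(z)$. For $z$ outside $\gamma_1$,
\begin{equation} \label{eq:h}
    h(z)=\frac{1}{2\pi\im}\oint_{\gamma_1}\frac{y(w)P(w)}{(w-1)^N}\,\frac{\dw}{z-w}.
\end{equation}
Define rational row vectors
\[
    p_t(z)=\Big((z-1)^Nh(z)-\ind_{t>t'}\,y(z)\Big)U_t(z),\qquad 0\le t\le n.
\]
Since $U_t=U_{t-1}A_t$ and $yU_{t'}=z^{\xi'+N}e_j$, the vectors $f_t=z^{-N}p_t$ satisfy \eqref{eq:recursion}. To apply Lemma \ref{lemma:recursion}, we must show that each $p_t$ is a polynomial of degree less than $N$.

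At infinity, $h=O(z^{-1})$ and $U_t=O(1)$, while $y=O(z^{N-1})$ because $\xi'\le-1$. Hence $p_t=O(z^{N-1})$. Because $\xi'+N\ge0$, the only possible finite pole of $p_t$ is at $z=1$. There we have $(z-1)^Nh=yP+O((z-1)^N)$ and $U_t=O((z-1)^{-N})$, so
\[
    p_t=z^{\xi'+N}e_j\,U_{t'}^{-1}\big(P-\ind_{t>t'}I\big)U_t+O(1).
\]
For $t\le t'$ and for $t>t'$, respectively, we write
\begin{align*}
    U_{t'}^{-1}PU_t&=(A_{t'+1}\cdots A_n)\,\big[U_n^{-1}PU_0\big]\,(A_1\cdots A_t),\\
    U_{t'}^{-1}(I-P)U_t&=(A_1\cdots A_{t'})^{-1}\,\big[U_0^{-1}(I-P)U_n\big]\,(A_{t+1}\cdots A_n)^{-1}.
\end{align*}
In either case the bracket vanishes to order at least $n$ by \eqref{eq:hyp}. It is multiplied by $n-|t-t'|\le n$ matrices, each with a simple pole by \eqref{eq:poles}. So $p_t$ is bounded near $1$, and is a polynomial of degree less than $N$.

By Lemma \ref{lemma:recursion}, $\K(2t',2\xi'+j;2t,2\xi+i)$ is the $i$-th entry of
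\[
    \frac{1}{2\pi\im}\oint_{\gamma_{0,1}}\frac{p_t(z)}{z^{\xi+N}}\,\frac{\dz}{z}.
\]
Substituting the definition of $p_t$ and the integral \eqref{eq:h} gives row $j$ of \eqref{eq:intermediate}. \qed

\section{Other Weightings} \label{section:other}
The proof of Theorem \ref{theorem:kernel} is complete. We close with two further choices of $P$ in Lemma \ref{lemma:intermediate}. The first works for every sequence of column weights and involves no eigenvalues.

\begin{corollary} \label{cor:general}
Let $N\ge1$ and $\eps_1,\dots,\eps_n>0$ be arbitrary, and put $L=A_1\cdots A_N$ and $R=A_{N+1}\cdots A_n$. If $\gamma_1$ is a sufficiently small circle around $1$, then \eqref{eq:intermediate} is a correlation kernel with
\[
    P=\frac{RL}{\tr(RL)}.
\]
\end{corollary}

\begin{proof}
We have $U_0=L^{-1}$ and $U_n=R$. Since $\det(RL)=1$, taking adjugates gives $I-P=L^{-1}R^{-1}/\tr(RL)$. Both matrices in \eqref{eq:hyp} therefore equal $I/\tr(RL)$. The residue of each $A_t$ at $1$ has positive entries, so $\tr(RL)$ has a pole of order exactly $n$ there.
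\end{proof}

\begin{remark}
Suppose the interface is moved to $x=4k$ for an integer $0\le k\le N$. That is, $\eps_t=\alpha$ for odd $t<2k$, $\eps_t=\beta$ for odd $t>2k$, and $\eps_t=1$ for even $t$. With $P$ as in \eqref{eq:P}, apply Lemma \ref{lemma:intermediate} to $U_{2k}PU_{2k}^{-1}$. The two matrices in \eqref{eq:hyp} become $P$ and $I-P$ multiplied by $r_{\alpha,2}^{k}r_{\beta,2}^{N-k}$, which again vanishes to order $n$ at $1$. For $N$ even and $k<N/2$ we have $U_{2k}=\Phi_\beta^{k-N/2}$, and expanding as in Section \ref{section:proof} gives the kernel of \cite[Theorem 1]{She26}.
\end{remark}

\end{document}
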